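# Topological Mott Insulator of Fermionic Atoms in Continuous Space: A Design with a Many-Body Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We design a spin-dependent lattice potential for spin-1/2 fermionic atoms in continuous space, and prove that a short-range repulsion turns the atoms from a metal into a Chern insulator through spontaneous symmetry breaking. Such a "topological Mott insulator" was predicted for $s$-wave interacting atoms with density functional theory. Here we treat the many-body Schrödinger operator itself, with all excited orbitals retained. The ground states form a doublet below a gap that is uniform in the system size. They have long-range magnetic order that breaks time reversal, and their many-body Chern numbers are $\pm\mathcal C$ for any prescribed integer $\mathcal C\ge1$. The design uses hard-wall wells and a hard core, of arbitrarily small radius, between atoms of equal spin.

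*Introduction.—* A Chern insulator needs broken time-reversal symmetry. In the topological Mott insulator (TMI), the Hamiltonian keeps this symmetry and the interaction breaks it spontaneously [1]. Renormalization-group arguments identify quadratic band crossings as a favorable setting [2]. Exact diagonalization and density-matrix renormalization now give strong evidence for the phase in tight-binding models [3], including models of Rydberg-dressed atoms [4]. Interaction-induced Chern bands have also been found numerically in twisted optical lattices [5].

Kitamura, Tsuji, and Aoki [6] asked whether the TMI can occur in continuous space, for atoms with only a short-range repulsion in a real spin-dependent potential. They found a state with Chern number $-1$ in the local spin-density approximation. That approximation omits nonlocal and dynamical correlations, and the invariant they computed belongs to the auxiliary Kohn-Sham bands.

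Exact results come from flat-band ferromagnetism [7], notably in magic-angle graphene [8,9]. They require perfectly flat bands, and usually a projection onto them. Neither condition holds for atoms in a periodic potential. The standard stability theorems do not bridge the difference, since they start from a gapped free system with a unique ground state [10] or from a finite-range frustration-free spin model [11].

In the present work we prove the existence of the TMI in continuous space. To our knowledge, this is the first proof for a continuum Hamiltonian with local pair interactions. It replaces the density-functional prediction of Ref. [6] by a theorem on the exact ground states of a newly designed lattice, and extends it to every Chern number.

*Basic idea.—* We consider the class of Hamiltonians of Ref. [6],

$$
H=\sum_{\sigma\sigma'}\int d\mathbf r\,\psi_\sigma^\dagger\big[-\delta_{\sigma\sigma'}\nabla^2+V_{\sigma\sigma'}(\mathbf r)\big]\psi_{\sigma'}
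+\int d\mathbf r\,d\mathbf r'\,\psi_\uparrow^\dagger(\mathbf r)\psi_\downarrow^\dagger(\mathbf r')U(\mathbf r-\mathbf r')\psi_\downarrow(\mathbf r')\psi_\uparrow(\mathbf r). \tag{1}
$$

The lattice constant and $\hbar^2/2m_{\rm atom}$ are set to one. The atoms move in the slab $|x|<1$. Along $y$ and $z$ the system has period $L$, with boundary twists $\theta=(\theta_1,\theta_2)$. We take

$$
V_{\sigma\sigma}=\begin{cases}W_\sigma(\mathbf r)&\text{in the spin-}\sigma\text{ wells},\\ +\infty&\text{elsewhere},\end{cases}
\qquad V_{\uparrow\downarrow}=V_{\downarrow\uparrow}=\lambda B(\mathbf r),\qquad U=\lambda u\,v(\mathbf r). \tag{2}
$$

The functions $W_\sigma$ and $B$ are real, smooth, bounded and periodic. Wells of equal spin are disjoint, while wells of opposite spin overlap. In addition, two atoms of equal spin cannot come closer than a distance $r_c$.

At $\theta=0$, $H$ commutes with complex conjugation $K$. As in Ref. [6], $K$ plays the role of time reversal. It reverses the currents and the magnetization

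$$
M=\int d\mathbf r\,\psi^\dagger s^y\psi ,
$$

where $s^y$ is the Pauli matrix.

Each unit cell has two sites. A site carries one well of each spin, and their lowest orbitals nearly coincide. Thin arms of the up wells reach into other down wells. There the field $B$ flips the spin and thereby moves the atom, as in Refs. [6,12]. We adjust these amplitudes to approximate the hopping matrix

$$
2\,s^y\otimes\Gamma,\qquad \Gamma=\Gamma^\dagger=-\bar\Gamma,\qquad \Gamma^2=1, \tag{3}
$$

where the two bands of $\Gamma$ have Chern numbers $\pm\mathcal C$. The matrix (3) is real, because both factors are imaginary.

The lowest level of Eq. (3) consists of two flat bands, polarized along $\pm y$ and with opposite Chern numbers. At one atom per cell we can fill either of them. The resulting states $\Omega_\pm$ avoid the on-site repulsion by the Pauli principle. This is the mechanism of Refs. [7,8]. The task is to show that it survives in Eq. (1), where the bands disperse, $M$ is not conserved, and excited orbitals mix in.

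*Method.—* We construct a positive operator $D$ that measures local departures from both $\Omega_+$ and $\Omega_-$, and proceed in three steps.

1. The flat-band Hubbard model is bounded below by a multiple of $D$, and $D$ has a gap. Here the opposite chiralities of the two bands are essential.
2. Any sum of local terms that annihilate both $\Omega_\pm$ is bounded by a multiple of $D$.
3. A quasi-local unitary brings a small real perturbation into this form, following the strategy of Ref. [11].

We apply the third step twice: first to reach a finite-range lattice model, and then to restore all the excited orbitals.

*Results.—* We write $\varepsilon_L$ for quantities that decay faster than every power of $L$, uniformly in $\theta$, $u$ and $\lambda$.

**Theorem.** *Let $\mathcal C\ge1$ be an integer and let $0<u_1<u_2$. There exist periodic wells, functions $W_\uparrow,W_\downarrow,B$, and numbers $r_0,\gamma,\delta_0>0$ with the following property.*

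*Let $0<r_c<r_0$. Let $v\ge0$ be any bounded radial function supported in $|\mathbf r|\le r_0$, with $\int v=1$. Then there are $\lambda_0>0$ and $L_0$ such that the following hold for $0<\lambda<\lambda_0$, $u\in[u_1,u_2]$, $L\ge L_0$, and $N=L^2$ atoms.*

*(i) For every $\theta$, the two lowest levels of $H$ differ by at most $\lambda\varepsilon_L$, and the third lies at least $\gamma\lambda$ above them. The ground-state energies obey $E_{N+1}+E_{N-1}-2E_N\ge2\gamma\lambda$.*

*(ii) The doublet has an orthonormal basis $\Psi_\pm(\theta)$ in which $M$ is diagonal up to $\varepsilon_L$, with $\pm\langle\Psi_\pm|M|\Psi_\pm\rangle\ge\frac34N$. At $\theta=0$, $K$ exchanges $\Psi_+$ and $\Psi_-$. Every state in the doublet has $\langle M^2\rangle\ge N^2/2$.*

*(iii) The many-body Chern numbers of $\Psi_\pm(\theta)$ are opposite and have modulus $\mathcal C$.*

*(iv) Without interactions the two lowest bands overlap in energy, so the free gas at the same density is a metal.*

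*Statements (i)–(iii) persist if any real symmetric potential $\delta V_{\sigma\sigma'}(\mathbf r)$ with $\|\delta V\|_\infty\le\delta_0\lambda$ is added, periodic or not.*

The proof is given in the Supplemental Material. By the formula of Niu, Thouless, and Wu [13], the two branches have twist-averaged Hall conductances $\pm\mathcal C/h$. The scattering length is $a_s=\lambda u/8\pi+O(\lambda^2)$. Hence, at a fixed ratio of $a_s$ to the spin-flip field, the lower bound on the gap is linear in $a_s$.

*Discussion.—* The theorem controls all the correlations that a local density functional omits, and its invariant belongs to the many-body wave function. No fine tuning is needed. One design serves a window of interaction strengths with any prescribed ratio $u_2/u_1$. It also tolerates weak disorder and weak stray Zeeman fields along $x$ or $z$.

The theorem does not cover the cosine potential of Ref. [6]. Our potential is more elaborate, and the repulsion between opposite spins is bounded rather than hard-core. The hard walls and the equal-spin core are used to make the couplings between wells bounded operators. Removing them uniformly in $L$ remains open. We work at zero temperature and have not estimated the constants, so the result establishes the phase without predicting an experimental temperature scale.

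## Supplemental Material

Section A builds the potential, and Section B treats the flat-band limit. Section C proves two inequalities for the operator $D$. Section D derives the stability proposition, and Section E applies it in continuous space. Section F identifies the order parameter and the Chern number.

Cells are labeled by $R$, sites by $i=(R,o)$ with $o=1,2$, and wells by $w=(i,\sigma)$. Positive constants $C,c$ never depend on $L,\theta,u,\lambda$. Since the wells are bounded, the twists can be written as phases on the couplings that cross two cuts of the torus. Moving a cut is a gauge transformation that acts on each well separately.

### A. Implementation of the lattice potential

Let $t_{ij}$ be any real periodic matrix of finite range. We realize it as a spin-flip hopping.

**Wells.** Divide the slab into half cells separated by thin walls. The resulting boxes $\mathcal B_j$ are the down wells. Place congruent small balls $b_j$ at their centers.

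The up well $\mathcal A_i$ is a thin neighborhood of $b_i$ together with arcs that run from $b_i$ into each $\mathcal B_j$ with $t_{ij}\ne0$. There are finitely many arcs per cell. In three dimensions they can be put in general position, so that arcs of different wells, including translates, avoid each other and each other's balls. The $\mathcal A_i$ are then connected and a positive distance apart.

In each well take the potential $V_0\zeta(\mathbf r)$. Here $\zeta$ is smooth and bounded, vanishes on the closed ball of that site, and is positive elsewhere. Add a constant so that the lowest Dirichlet level is zero. Its eigenfunction $\varphi_w$ is positive, and the next level is at least some $\Delta>0$.

As $V_0\to\infty$, $\varphi_{i\sigma}$ converges to the Dirichlet ground state $\varphi_0$ of $b_i$. Indeed, before the constant is added, its energy is at most that of $\varphi_0$. So it is bounded in $H^1$, and every limit point is supported in the ball and minimizes the energy there. By compact Sobolev embedding the convergence holds in $L^2$ and $L^4$.

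Set $\kappa=\int\varphi_0^4$ and

$$
U_{ij}=\frac1\kappa\iint\varphi_{i\uparrow}^2(\mathbf r)\,v(\mathbf r-\mathbf r')\,\varphi_{j\downarrow}^2(\mathbf r'),\qquad
o_{ij}=\int\varphi_{i\uparrow}\varphi_{j\downarrow}.
$$

Both matrices have a finite range, fixed by the wells. As $r_0\to0$, $U_{ij}\to\kappa^{-1}\int\varphi_{i\uparrow}^2\varphi_{j\downarrow}^2$ uniformly in $v$, by continuity of translations in $L^2$. Thus, taking first $V_0$ large and then $r_0$ small, *both $U_{ij}$ and $o_{ij}$ are as close to $\delta_{ij}$ as we wish.* We also take $r_0$ below the distance between wells of equal spin.

**Field.** The sets $\mathcal A_i\cap\mathcal B_j$ are mutually disjoint. In each of them choose $B$ to be a smooth bump with $\int B\varphi_{i\uparrow}\varphi_{j\downarrow}=\kappa t_{ij}$.

**Many-body form.** Let $h_w$ be the Hamiltonian of the atoms in well $w$, including their hard core. It vanishes on the empty state and on the one-atom state $\varphi_w$. On the orthogonal complement it is at least $\Delta$. For two or more atoms this follows from the Pauli principle, since the core only raises the energy. Writing $Q_w$ for the projector on this complement, we have $h_w\ge\Delta Q_w$.

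The core limits the number of atoms in a well. Therefore, for any fixed $\mu$,

$$
\frac{H}{\lambda\kappa}+\mu N=\frac1{\lambda\kappa}\sum_wh_w+\sum_eY_e . \tag{S1}
$$

Each $Y_e$ acts on one well or on two wells a bounded distance apart, and has norm bounded independently of $\lambda$. Compressing $\sum_eY_e$ to the orbitals $\varphi_w$ gives

$$
H_{\rm lat}=\sum_{ij}\big(t_{ij}c^\dagger_{i\uparrow}c_{j\downarrow}+\text{h.c.}\big)+u\sum_{ij}U_{ij}n_{i\uparrow}n_{j\downarrow}+\mu N. \tag{S2}
$$

An added potential $\delta V$ contributes further terms $Y_e$. It adds to Eq. (S2) real finite-range one-body terms of size at most $\delta_0/\kappa$.

It is convenient to work in the full Fock space. Let $\Theta_w$ project on the configurations of well $w$ that respect the core. Extend $h_w$ by $\Delta$ on the range of $1-\Theta_w$, and sandwich each $Y_e$ between the $\Theta_w$ of its wells. The extended operator commutes with all $\Theta_w$, and its restriction to $\Theta_w=1$ is the physical one. Now $Q_w$ is the projector on having at least one atom in the modes orthogonal to $\varphi_w$. We call these the *excited modes*.

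### B. The flat-band limit

Let $\boldsymbol\tau$ be the Pauli matrices for the site index $o$. Define $\Gamma(k)=\mathbf n(k)\cdot\boldsymbol\tau$ with $\mathbf n=\mathbf d/|\mathbf d|$ and

$$
\mathbf d=\big(\sin\mathcal Ck_1,\;\; m-\cos\mathcal Ck_1-\cos k_2+\eta\cos k_1,\;\;\sin k_2\big),\qquad |\eta|<m<1 .
$$

The vector $\mathbf d$ never vanishes. At $\eta=0$, $\mathbf n$ is the map of Ref. [14] composed with a $\mathcal C$-fold covering, so the bands have Chern numbers $\pm\mathcal C$. Analyticity makes the kernel $\Gamma_{ij}$ decay exponentially. Since $\overline{\Gamma(-k)}=-\Gamma(k)$, the kernel is imaginary, and in particular $\Gamma_{ii}=0$.

Call $ij$ a *bond* if $\Gamma_{ij}\ne0$ and the two cells are equal or adjacent. We choose $m,\eta$ so that *the bond graph is connected and every site lies on a triangle of bonds.* With $\langle\cdot\rangle$ the Brillouin-zone average, the relevant entries are, up to phases:

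| Pair of sites | Entry |
|---|---|
| $(R,1),\ (R,2)$ | $\langle n_y\rangle$ |
| $(R,o),\ (R+e_2,o)$ | $\langle n_z\sin k_2\rangle$ |
| $(R,2),\ (R+e_2,1)$ | $\langle n_y\cos k_2\rangle$ |
| $(R,2),\ (R\pm e_1,1)$ | $\langle n_y\cos k_1\rangle\pm\langle n_x\sin k_1\rangle$ |

The second entry is positive. At $\eta=0$ the first and third do not depend on $\mathcal C$, so we evaluate them at $\mathcal C=1$. At $m=0$, symmetry gives $\langle n_y\rangle=0$ and

$$
\langle n_y\cos k_2\rangle=-\tfrac12\big\langle(\cos k_1+\cos k_2)^2/|\mathbf d|\big\rangle<0 .
$$

Moreover $\partial_mn_y=(d_x^2+d_z^2)/|\mathbf d|^3>0$ almost everywhere. Hence the first three entries are nonzero for small $m>0$ and then sufficiently small $\eta$. They give the required triangles. Finally, $\langle n_y\cos k_1\rangle$ is strictly increasing in $\eta$, so we can choose $\eta$ to make it nonzero. One of the last two entries is then nonzero, which connects the graph.

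**Exact ground states.** Let $c_{i\pm}$ annihilate an atom with $s^y=\pm1$. The one-body space of the orbitals $\varphi_w$ splits into three parts:

- $P_+=(1-\Gamma)/2$ in the sector $s^y=+1$;
- $P_-=(1+\Gamma)/2$ in the sector $s^y=-1$;
- the upper bands, $P_0=(1+s^y\Gamma)/2$.

Their occupation numbers are $N_+,N_-,N_0$. Let $\Omega_\pm$ fill $P_\pm$ and leave every other mode empty. Let $\Pi$ project on their span. At $\theta=0$, $K$ exchanges them.

Write $c_{i+}=\alpha_i/\sqrt2+\alpha_i'$ and $c_{i-}=\beta_i/\sqrt2+\beta_i'$, where the primed parts belong to $P_0$. Since $\Gamma_{ii}=0$, the modes $\alpha_i$ and $\beta_i$ are normalized. Their occupations $n_i^\alpha,n_i^\beta$ satisfy $\sum_in_i^\alpha=2N_+$ and $\sum_in_i^\beta=2N_-$. Define

$$
O_i=n^\alpha_i+n^\beta_i-1,\qquad D=N_0+\sum_iO_i^2+\sum_wQ_w . \tag{S3}
$$

The last sum is omitted when we consider the lattice model alone.

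On the twisted torus we use the periodized kernel of $\Gamma$, which still squares to one. Its entries between nearby sites differ from those in the plane by $O(e^{-cL})$, up to a gauge transformation. The local identities below therefore hold up to $\varepsilon_L$ in norm.

Put $H_U=\sum_in_{i\uparrow}n_{i\downarrow}=\sum_in_{i+}n_{i-}$ and $u_0=\min(u_1,1)$. The reference model is

$$
H_*=4N_0+uH_U-\tfrac{u_0}{8}(N-L^2). \tag{S4}
$$

Up to a constant, this is Eq. (S2) with $t_{ij}=-2i\Gamma_{ij}$, $U_{ij}=\delta_{ij}$ and $\mu=2-u_0/8$. It satisfies $H_*\Omega_\pm=0$ exactly.

For any vector $\xi$, the identity $\frac12\beta_i\alpha_i=c_{i-}c_{i+}-\beta_i\alpha_i'/\sqrt2+c_{i+}\beta_i'$ gives

$$
\tfrac14\|\beta_i\alpha_i\xi\|^2\le2\|c_{i-}c_{i+}\xi\|^2+4\|\alpha_i'\xi\|^2+4\|\beta_i'\xi\|^2 .
$$

Summing over $i$ yields $\frac14\sum_in_i^\alpha n_i^\beta\le2H_U+4N_0$. Expanding $O_i^2$ gives

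$$
\sum_in_i^\alpha n_i^\beta=\tfrac12\sum_iO_i^2+N-L^2-N_0 .
$$

Thus $H_U\ge\frac1{16}\sum_iO_i^2+\frac18(N-L^2)-\frac{17}8N_0$. Since $u\ge u_0$,

$$
H_*\ge\tfrac{u_0}{16}D-\varepsilon_L . \tag{S5}
$$

The next lemma shows that the $O_i$ also control pairs on different sites. It is a local, quantitative counterpart of the representation-theoretic analysis of ground states in Ref. [9].

**Lemma 1.** *For a normalized $\xi$ and sites $i,j$, both $\|\beta_j\alpha_i\xi\|$ and $\|\beta_j^\dagger\alpha_i^\dagger\xi\|$ are at most $C\sum_l\|O_l\xi\|+\varepsilon_L$. The sum runs over the sites within a fixed distance of a shortest bond path from $i$ to $j$.*

*Proof.* Let $p_l$ be the rank-one projector on the mode $\alpha_l$. The projector on $\beta_l$ is $\bar p_l$, so $O_l+1$ is the second quantization of $p_l\oplus\bar p_l$.

Take a triangle $1,2,3$ and any bond $1j$. Let $\mathfrak g$ be the complex span of the nested commutators of $p_l\oplus\bar p_l$, $l\in\{1,2,3,j\}$. It is a Lie algebra closed under adjoints. The second quantization of any element of $\mathfrak g$ is a polynomial in these $O_l$ without constant term. Its action on $\xi$ is therefore bounded by $C\sum_l\|O_l\xi\|$.

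Set

$$
T_l=p_1p_l(1-p_1)=\tfrac12\big([p_1,p_l]+[p_1,[p_1,p_l]]\big),
$$

so that $T_l\oplus\bar T_l\in\mathfrak g$. We have $T_lT_{l'}=0$ and $T_lT_{l'}^\dagger=z_{ll'}p_1$, with

$$
z_{23}=-\Gamma_{12}\Gamma_{23}\Gamma_{31}-|\Gamma_{12}|^2|\Gamma_{13}|^2 .
$$

The first term is imaginary and nonzero, so $z_{23}$ is not real. Since $[[T_2,T_3^\dagger],T_2]=2z_{23}T_2$, the algebra also contains $z_{23}T_2\oplus\bar z_{23}\bar T_2$. Hence $T_2\oplus0\in\mathfrak g$.

Next, $[[T_2,T_2^\dagger],T_j]=z_{22}T_j+z_{j2}T_2$ with $z_{22}>0$. So $T_j\oplus0\in\mathfrak g$ as well. Also $T_j\neq0$, because $0<|\Gamma_{1j}|<1$. The operators $T_j,T_j^\dagger$ generate all traceless operators on the span of the modes $\alpha_1,\alpha_j$, including $p_1-p_j$. Therefore

$$
\|(n_1^\alpha-n_j^\alpha)\xi\|\le C\sum_{l\in\{1,2,3,j\}}\|O_l\xi\| .
$$

By periodicity there are only finitely many cases, so $C$ is uniform. Add these bounds along the path, and use

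$$
\|\beta_j\alpha_i\xi\|=\|n_j^\beta n_i^\alpha\xi\|\le\|(n_i^\alpha-n_j^\alpha)\xi\|+\|O_j\xi\| .
$$

For the creation operators, replace every $n$ by $1-n$. ∎

### C. Local perturbations and the gap of $D$

For a fermion-even operator $X$ attached to a cell $R$, define

$$
\|X\|_k=\|X\|+\sup_{r\ge1}\,r^k\inf_{X_r}\|X-X_r\| ,
$$

where $X_r$ runs over even operators on the wells within distance $r$ of $R$. A family $X_R$ is *quasi-local* if each of these norms is bounded uniformly in $R,L,\theta,u,\lambda$.

**Lemma 2.** *There are $k$ and $C$, depending only on $\Gamma$, with the following property. If the $X_R$ are self-adjoint and quasi-local, and $\|X_R\Pi\|\le\varepsilon_L$, then*

$$
\pm\sum_RX_R\le C\max_R\|X_R\|_k\,D+\varepsilon_L .
$$

*Proof.* A Chern band has no exponentially localized Wannier basis. We use instead the eigenfunctions of a projected radial coordinate, an idea from Ref. [15].

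*Step 1: a basis adapted to $R$.* Let $\rho(i)=1+\mathrm{dist}(i,R)$ and $A=\sum_{s=+,-,0}P_s\rho P_s$. Choose an orthonormal eigenbasis $f_l$ of $A$, with eigenvalues $a_l$ and with each $f_l$ in the range of one $P_s$. Both $\Omega_\pm$ are product states in this basis.

The operator $A-\rho=\sum_sP_s[\rho,P_s]$ has a uniformly exponentially decaying kernel. By the min-max principle, $O(r^2)$ eigenvalues lie below $r$. The operator $A-\rho$ is also bounded on the spaces with weights $(1+|\rho-a_l|)^n$, uniformly in $l$. Induction on $n$ in $(\rho-a_l)f_l=-(A-\rho)f_l$ then gives

$$
\|(1+|\rho-a_l|)^nf_l\|\le C_n . \tag{S6}
$$

Fix $r_1\geq4$ so large that both $P_+$ and $P_-$ contain a mode with $a_l\le r_1$. For integer $r\ge r_1$, the *inner modes* are the $f_l$ with $a_l\le r$ and the excited modes of the wells within distance $r$. Let $\Pi_r^\pm$ project on the states whose inner modes are occupied as in $\Omega_\pm$. The projectors $\Pi_r=\Pi_r^++\Pi_r^-$ decrease with $r$ and equal $\Pi$ for $r\ge CL$.

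*Step 2: $X=X_R$ is small on $\Pi_r$.* Approximate $X$ by an operator $X_{r/2}$ supported within distance $r/2$. For each of the two Majorana operators $\gamma_l$ of each $f_l$ with $a_l>r$, apply the contraction $X'\mapsto\frac12(X'+\gamma_lX'\gamma_l)$.

The commutator $[\gamma_l,X_{r/2}]$ involves only the part of $f_l$ within distance $r/2$. By Eq. (S6), these parts have total norm $O(r^{-k})$. We thus obtain an even operator $\tilde X$ on the inner modes alone, with $\|X-\tilde X\|\le C\|X\|_kr^{-k}$.

Since $\Pi_r^\pm$ fixes the state of all inner modes, $\|\tilde X\Pi_r^\pm\|=\|\tilde X\Omega_\pm\|$. Hence

$$
\|X\Pi_r\|\le C\|X\|_kr^{-k}+\varepsilon_L .
$$

Put $J_r=\Pi_{r-1}-\Pi_r$, with $\Pi_{r_1-1}=1$. Then $\|J_rXJ_{r'}\|\le C\|X\|_k\max(r,r')^{-k}+\varepsilon_L$. The Schur test and $J_r\le1-\Pi_r$ give

$$
\pm X\le C\|X\|_k\sum_{r\ge r_1}r^{1-k}(1-\Pi_r)+\varepsilon_L . \tag{S7}
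$$

*Step 3: $1-\Pi_r$ is controlled by $D$.* The occupations $n_l$ of the $f_l$ commute. Restricting all sums to inner modes,

$$
1-\Pi_r\le\sum_wQ_w+\sum_{l\in P_0}n_l+\sum_{l\in P_+,\,l'\in P_-}\big[n_ln_{l'}+(1-n_l)(1-n_{l'})\big]. \tag{S8}
$$

Indeed, the last sum vanishes only if all the $+$ modes are full and all the $-$ modes empty, or conversely.

For a normalized $\xi$, let

$$
\delta_R^2=\sum_i\rho(i)^{-4}\Big(\|\alpha_i'\xi\|^2+\|\beta_i'\xi\|^2+\|O_i\xi\|^2+\sum_\sigma\|Q_{i\sigma}\xi\|^2\Big).
$$

Then $\sum_R\delta_R^2\le C\langle\xi|D|\xi\rangle$. Each norm in this sum is at most $\rho(i)^2\delta_R$. By Lemma 1, the two pair norms there are at most $C[\rho(i)+\rho(j)]^3\delta_R+\varepsilon_L$.

Expand the annihilator of each $f_l$ in the $\alpha_i$, the $\beta_i$, or the $\alpha'_i,\beta_i'$, according to its band. By Eq. (S6), $\sum_i|f_l(i)|\rho(i)^3\le Cr^5$. So each of the $O(r^4)$ terms in Eq. (S8) has expectation at most $Cr^{20}\delta_R^2+\varepsilon_L$. Summing over $R$,

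$$
\sum_R(1-\Pi_r)\le Cr^{24}D+\varepsilon_L .
$$

Inserting this in Eq. (S7), with $k=27$, proves the lemma. ∎

**Lemma 3.** *There is $c_D>0$ such that $D\ge c_D(1-\Pi)-\varepsilon_L$.*

*Proof.* Choose a rectangular grid of sites $g$ with spacings between $\ell$ and $2\ell$. For a large fixed $\ell$, the Gram matrix of the modes $\alpha_g$ is close to the identity in an exponentially weighted norm. The power series for its inverse square root then gives orthonormal, exponentially localized modes in $P_+$. Their occupations $\nu_g$ commute, and equal $1$ in $\Omega_+$ and $0$ in $\Omega_-$.

Let $S_+=\prod_g\nu_g$ and $S_-=\prod_g(1-\nu_g)$. Summing over neighboring grid points and using Lemma 2,

$$
1-S_+-S_-\le\sum_{\langle gg'\rangle}(\nu_g-\nu_{g'})^2\le CD+\varepsilon_L .
$$

Let $\tilde\alpha_i$ be $\alpha_i$ with its components along the grid modes removed. It is exponentially localized and commutes with every $\nu_g$. On the range of $S_+$, the number of holes in $P_+$ is $\frac12\sum_i\tilde\alpha_i\tilde\alpha_i^\dagger$.

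Any state orthogonal to $\Omega_+$ has a hole in $P_+$ or an atom outside $P_+$. With $g(i)$ the grid point nearest to $i$, and using $S_+\le\nu_{g(i)}$, we obtain

$$
S_+-|\Omega_+\rangle\langle\Omega_+|\le D+\sum_i\nu_{g(i)}\big(\tilde\alpha_i\tilde\alpha_i^\dagger+\beta_i^\dagger\beta_i\big).
$$

Each summand is quasi-local and annihilates both $\Omega_\pm$. Lemma 2 bounds the right side by $CD+\varepsilon_L$.

The same argument bounds $S_--|\Omega_-\rangle\langle\Omega_-|$, with the summands $(1-\nu_{g(i)})(\tilde\alpha_i^\dagger\tilde\alpha_i+\beta_i\beta_i^\dagger)$. Adding the three inequalities proves the lemma. ∎

### D. Stability of the doublet

**Locality estimates.** We use the Lieb-Robinson bound in the following form. Consider a Hamiltonian made of arbitrary even self-adjoint one-well terms and of bounded even couplings $Y_{\mathcal X}$, possibly time dependent, supported on sets $\mathcal X$ of cells. Suppose that

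$$
\sum_{\mathcal X\ni R,R'}\|Y_{\mathcal X}\|\le J\,\mathcal F(|R-R'|),\qquad \mathcal F(r)=e^{-ar}(1+r)^{-n},\quad a\ge0,\ n\ge3 .
$$

Then even operators $X,X'$ with disjoint supports obey

$$
\|[X(t),X']\|\le C\|X\|\|X'\|\,e^{CJ|t|}\sum_{R\in\operatorname{supp}X}\ \sum_{R'\in\operatorname{supp}X'}\mathcal F(|R-R'|),
$$

with $C$ depending only on $\mathcal F$.

The fermionic bound is Theorem 3.1 of Ref. [16]. Infinite-dimensional sites and unbounded one-site terms are treated in Sec. 3.2 of Ref. [17] by passing to the interaction picture. That step preserves supports, norms and fermion parity, so it applies here unchanged.

Comparing with the dynamics restricted to a ball by Duhamel's formula gives three standard consequences [17]. Their constants do not depend on the one-well terms.

- **(L1)** Suppose the couplings decay exponentially, and $\chi$ is bounded and decays faster than any power. Then $X\mapsto\int\chi(t)X(t)\,dt$ maps quasi-local families to quasi-local families. Each norm $\|\cdot\|_k$ of the image is at most $C\|X\|_{k'}$ for some $k'$.
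- **(L2)** The same holds for conjugation by a flow $\partial_s\mathcal U=i\sum_RG_R(s)\,\mathcal U$, $0\le s\le1$, with quasi-local $G_R$.
- **(L3)** Changing the terms farther than $L/8$ from $R$, within the same bounds, changes these images by $\varepsilon_L$. So does changing all terms by $\varepsilon_L$.

Call a quasi-local family $X_R(\theta)$ *regular* if it has the following properties:

- it conserves $N$ and is covariant under moving the cuts;
- it is continuous and periodic in $\theta$, and commutes with $K$ at $\theta=0$;
- it equals $X_R(0)$ up to $\varepsilon_L$ when both cuts are farther than $L/3$ from $R$.

The couplings in Eqs. (S1), (S2) and (S4) are regular.

Call a Hamiltonian $H$ *stiff with constant $c$* if there are a number $E$ and a unitary $\mathcal U$ such that $H'=\mathcal U^\dagger H\mathcal U-E$ satisfies

$$
[H',\Pi]=0,\qquad\|H'\Pi\|\le\varepsilon_L,\qquad H'\ge cD-\varepsilon_L . \tag{S9}
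$$

Here $\mathcal U$ must be a product of a fixed number of flows with regular $iG_R$. By Lemma 3, a stiff Hamiltonian has a doublet spanned by $\mathcal U\Omega_\pm$, below a gap $cc_D-\varepsilon_L$. By Eq. (S5), $H_*$ is stiff with $\mathcal U=1$.

**Proposition.** *Let $H_s=H_0+s\sum_RZ_R$, $0\le s\le1$. Suppose that $H_0$ consists of real number-conserving one-well terms and couplings, and that these couplings and the $Z_R$ are regular and decay exponentially. Let $H_0$ be stiff with constant $c$ and unitary $\mathcal U_0$.*

*Fix a real even Schwartz function $\chi$ with $\int\chi=1$, whose Fourier transform is supported in $|\omega|<\gamma_0:=cc_D/4$. Put*

$$
F_R(s)=\int\chi(t)\,e^{iH_st}Z_Re^{-iH_st}\,dt .
$$

*There are $k'$ and $\delta>0$ such that, if $\|F_R(s)\|_{k'}\le\delta$ for all $R$ and $s$, then $H_1$ is stiff with constant $c/2$. The number $\delta$ depends only on $\Gamma$, $c$, $\chi$, and the locality bounds for the couplings, the $Z_R$ and $\mathcal U_0$.*

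*Proof.* We use the quasi-adiabatic flow [18]. Let $\tilde\chi$ be the odd function equal to $\int_t^\infty\chi$ for $t>0$, and set

$$
G_R(s)=\int\tilde\chi(t)\,e^{iH_st}Z_Re^{-iH_st}\,dt .
$$

Integration by parts gives $Z_R+i[H_s,G_R]=F_R$. In particular the commutator is bounded, so $G_R$ preserves the domain of $H_s$.

Let $\partial_s\mathcal U=i\sum_RG_R\,\mathcal U$ with $\mathcal U(0)=\mathcal U_0$. Then

$$
\partial_s(\mathcal U^\dagger H_s\mathcal U)=\sum_RF_R',\qquad F_R'=\mathcal U^\dagger F_R\,\mathcal U . \tag{S10}
$$

Conjugation by $K$ reverses $t$, while $\chi$ is even and $\tilde\chi$ is odd. Together with (L1)–(L3), this shows that $F_R$, $iG_R$ and $F_R'$ are regular. Also $\|F_R'\|_k\le C\delta$ for the $k$ of Lemma 2.

Consider an interval $[0,s_*]$ on which the two lowest levels of $H_s$ are separated from the rest by more than $\gamma_0$. By the support condition on $\chi$, each $F_R$ commutes with the projector on these two levels. First-order perturbation theory in Eq. (S10) shows that the corresponding projector of $\mathcal U^\dagger H_s\mathcal U$ is constant. It is therefore $\Pi$, and $[F_R',\Pi]=0$.

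We claim that $F_R'$ is a scalar on $\Pi$, up to $\varepsilon_L$.

For the off-diagonal element, take a site $i$ at distance at least $L/4$ from $R$. Since $n_i^\alpha$ is $1$ on $\Omega_+$ and $0$ on $\Omega_-$,

$$
|\langle\Omega_+|F_R'|\Omega_-\rangle|\le\|[n_i^\alpha,F_R']\|+\varepsilon_L\le\varepsilon_L .
$$

The two diagonal elements are equal at $\theta=0$, because $K$ commutes with $F'_R$ and exchanges $\Omega_\pm$. For general $\theta$, move the cuts as far from $R$ as possible. Up to $\varepsilon_L$, $F_R'(\theta)$ then equals $F_R'(0)$ and is supported within distance $L/8$ of $R$.

In that region the covariance matrices of $\Omega_\pm(\theta)$ and $\Omega_\pm(0)$ differ by $O(e^{-cL})$. The derivative of a quasi-free expectation $\langle X\rangle$ with respect to a covariance entry is the expectation of a double graded commutator of $X$ with two fermion operators. It is thus at most $4\|X\|$. Interpolating linearly between the two covariances shows that the expectations agree up to $\varepsilon_L$. This proves the claim.

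Lemma 2 now applies to $X_R=F_R'-\langle\Omega_+|F_R'|\Omega_+\rangle$. Integrate Eq. (S10) and absorb the scalars in $E$. This gives Eq. (S9) on $[0,s_*]$, with constant $c-C\delta\ge c/2$ for small $\delta$.

By Lemma 3 the gap on this interval is at least $2\gamma_0-\varepsilon_L$. At fixed $L$ the gap is continuous in $s$. For large $L$ it can therefore never fall to $\gamma_0$, and the interval extends to $s=1$. ∎

### E. From the flat-band limit to continuous space

**First application: a finite-range model.** Work with the orbitals $\varphi_w$ only. Take $H_0=H_*$, and let $\sum_RZ_R$ be $H_{\rm lat}-H_*$ up to a constant, with $\mu=2-u_0/8$. By (L1), the proposition applies whenever this difference is small enough in a fixed exponentially weighted norm. The threshold depends only on $\Gamma,u_1,u_2$.

We meet it by making the following choices in order.

1. Set $t=-2i\tilde\Gamma$, where $\tilde\Gamma$ is $\Gamma$ truncated at a large finite range. Section F makes one further, arbitrarily small change of $\tilde\Gamma$.
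2. Build the wells of Section A for this $t$.
3. Take $V_0$ large, and choose $B$.
4. Take $r_0$ and $\delta_0$ small.

Then $H_{\rm lat}$ is stiff with constant $c_1=u_0/32$ and a unitary $\mathcal U_1$. Its generators are as small as we wish in any given norm $\|\cdot\|_k$. The design is now fixed.

**Second application: all excited orbitals.** Fix $r_c$ and $v$. For each term $Y_e$ in Eq. (S1), let $p_e$ be the product of $1-Q_w$ over its wells. Set

$$
q_e=1-p_e,\qquad Z_e=q_eY_ep_e+p_eY_eq_e .
$$

Let $H_s$ be the operator (S1) minus $(1-s)\sum_eZ_e$.

Write $Y_e^{\rm lat}$ for the term of $H_{\rm lat}$ that comes from $Y_e$. It commutes with all $Q_w$, and $p_eY_ep_e=Y_e^{\rm lat}p_e$. Hence

$$
H_0=H_{\rm lat}+\frac1{\lambda\kappa}\sum_wh_w+\sum_eq_e(Y_e-Y_e^{\rm lat})q_e\;\ge\;H_{\rm lat}+\Big(\frac{\Delta}{\lambda\kappa}-C\Big)\sum_wQ_w .
$$

The subspace without excited atoms is invariant under $H_0$, and $H_0$ equals $H_{\rm lat}$ there. The unitary $\mathcal U_1$ commutes with every $Q_w$. So for small $\lambda$, $H_0$ is stiff with the same $c_1$ and $\mathcal U_1$, and with the full $D$ of Eq. (S3).

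The terms $Z_e$ are not small, but their time averages are. Let $h_e$ be the sum of $h_w$ over the wells of $e$. It vanishes on $p_e$ and is at least $\Delta$ on $q_e$. The operator

$$
\Sigma_e=\lambda\kappa\big(h_e^{-1}q_eY_ep_e-\text{h.c.}\big)
$$

has norm $O(\lambda)$, and satisfies $[\sum_wh_w/\lambda\kappa,\Sigma_e]=Z_e$. Consequently

$$
Z_e=[H_s,\Sigma_e]+Z_e',
$$

where $Z_e'$ is minus the commutator of $\Sigma_e$ with the bounded couplings of $H_s$. It has finite range and norm $O(\lambda)$. Integrating by parts,

$$
\int\chi(t)Z_e(t)\,dt=i\int\chi'(t)\Sigma_e(t)\,dt+\int\chi(t)Z_e'(t)\,dt .
$$

By (L1), this is $O(\lambda)$ in every norm $\|\cdot\|_k$. The same computation with $\tilde\chi$ shows that the generators of the new flow are $O(\lambda)$.

The threshold $\delta$ of the proposition does not depend on $\lambda$, because $1/\lambda$ multiplies only one-well terms. For small $\lambda$, the operator (S1) is therefore stiff with constant $c_1/2$ and a unitary $\mathcal U=\mathcal U_2\mathcal U_1$.

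Every $H_s$ commutes with $N$ and with the $\Theta_w$, and hence so does $\mathcal U_2$. The states

$$
\Psi_\pm=\mathcal U_2\,\mathcal U_1\,\Omega_\pm
$$

thus respect the hard core and contain $L^2$ atoms. The gap $c_1c_D/2-\varepsilon_L$ holds in the whole Fock space. Restricting to $L^2$ atoms gives the first part of (i), with $\gamma=\kappa c_1c_D/4$. Adding the bounds for $L^2+1$ and $L^2-1$ atoms cancels $\mu$ and gives the second part.

We never used periodicity of the perturbations. This argument and the proofs of (ii) and (iii) below therefore also cover $\delta V$.

### F. Order parameter and Chern number

**Magnetization.** On the physical space, $M=\sum_RM_R$, where $M_R$ is the contribution of the up wells of cell $R$. It is bounded and has finite range. We evaluate it in three stages.

1. The flow $\mathcal U_2$ changes $M_R$ by $O(\lambda)$ in norm.
2. On the orbitals $\varphi_w$, $M_R$ becomes $\sum_{i\in R}\sum_j(-i\,o_{ij}c_{i\uparrow}^\dagger c_{j\downarrow}+\text{h.c.})$. By Section A this is as close as we wish to $\sum_{i\in R}(n_{i+}-n_{i-})$.
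3. The last operator has expectation $\pm1$ in $\Omega_\pm$. The flow $\mathcal U_1$ changes it by an amount that we may take arbitrarily small.

Tightening the choices in Section E if necessary, we get $\pm\langle\Psi_\pm|M_R|\Psi_\pm\rangle\ge\frac34$. The off-diagonal element is at most $\varepsilon_L$, by the argument used for $F_R'$.

Let $\tilde\Pi$ project on the doublet. Every normalized $\Psi$ in its range has

$$
\langle\Psi|M^2|\Psi\rangle\ge\|\tilde\Pi M\Psi\|^2\ge\tfrac9{16}N^2-\varepsilon_L .
$$

At $\theta=0$, $\mathcal U$ commutes with $K$, so $K$ exchanges $\Psi_\pm$. This proves (ii).

**Chern number.** The many-body Chern number [13] is that of the line bundle $\theta\mapsto\mathbb C\,\Psi_\pm(\theta)$ over the torus of twists. With the cuts fixed, $\mathcal U(\theta)$ is continuous and periodic in $\theta$. It therefore gives an isomorphism between the bundles of $\Omega_\pm$ and of $\Psi_\pm$.

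For the filled band $\Omega_\pm$, the many-body Chern number equals the Chern number of $P_\pm$ [13]. These two numbers are opposite and have modulus $\mathcal C$. This proves (iii).

The result does not depend on our choice of flow. By (ii), the eigenvectors of $\tilde\Pi M\tilde\Pi$ in the doublet differ from $\Psi_\pm$ by $\varepsilon_L$, so they define isomorphic bundles.

**The free gas.** Degenerate perturbation theory in the bounded field $\lambda B$ gives the four lowest bands. They are $\lambda\kappa$ times the eigenvalues of $2s^y\otimes\tilde\Gamma(k)$, up to $O(\lambda^2)$.

At $k=(0,0)$ and $(\pi,0)$, the matrix $\tilde\Gamma(k)$ is imaginary and Hermitian. It therefore equals $\epsilon(k)\tau^y$ with $\epsilon(k)$ real, and the two lowest eigenvalues are both $-2|\epsilon(k)|$.

If necessary, add to $\tilde\Gamma$ an arbitrarily small multiple of $(1+\cos k_1)\tau^y$, so that $|\epsilon|$ differs at these two points. For small $\lambda$, the second band at one point then lies below the first band at the other. The two bands overlap, which proves (iv) and completes the proof of the theorem. ∎
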